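\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=35mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Ig}{\mathrm{I}_{\mathrm{g}}}
\newcommand{\Ie}{\mathrm{I}_{\varepsilon}}

\begin{document}

\title[The regularized inverse Brascamp--Lieb inequality]{A short proof of the regularized inverse Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bez and Nakamura showed that, for non-degenerate data, the best constant in the inverse Brascamp--Lieb inequality with heat-regularized inputs can be computed on centred gaussians. We give a short and elementary proof, valid for all semi-log-convex inputs. After a small perturbation the problem has minimizers, and by Ball's inequality these are closed under the operation $f(y) \mapsto f(y/\sqrt{2})f(-y/\sqrt{2})$. The iterates of a $C^2$ minimizer converge to a gaussian by Taylor's theorem. The proof does not use heat flow, mass transportation or the central limit theorem.
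\end{abstract}

\maketitle

\section{Introduction}

This note concerns the best constant in the inverse Brascamp--Lieb inequality
\begin{equation}\label{e:IBL}
\Lambda(\f) := \int_{\R^n} e^{-\pi\langle x,\Q x\rangle} \prod_{j=1}^m f_j(B_jx)^{c_j}\,dx \ge C \prod_{j=1}^m \bigg(\int_{\R^{n_j}} f_j\bigg)^{c_j}.
\end{equation}
Here $\Q$ is self-adjoint, the $B_j : \R^n \to \R^{n_j}$ are linear surjections, and for some $0 \le m_+ \le m$ we have $c_j > 0$ when $j \le m_+$ and $c_j < 0$ when $j > m_+$. Following work of Chen--Dafnis--Paouris \cite{CDP}, Barthe and Wolff \cite{BW} proved by mass transportation that centred gaussians determine the best constant for all non-degenerate data. This is the inverse analogue of Lieb's theorem \cite{Lieb}. Bez and Nakamura \cite{BN} strengthened the Barthe--Wolff theorem by finding the best constant for inputs with a prescribed amount of gaussian smoothing. Our purpose is to give a simpler proof of their result.

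\subsection{The regularized inequality}
For $A > 0$ let $g_A(y) := (\det A)^{1/2} e^{-\pi\langle y,Ay\rangle}$. For $G > 0$, the class $\mathcal{T}(G)$ of functions of \emph{type $G$} consists of the convolutions $g_G * \mu$ with $\mu$ a non-zero finite positive Borel measure.

Fix positive definite transformations $G_j$ of $\R^{n_j}$. Write $\mathbf{B}_+ := (B_1,\ldots,B_{m_+})$, and let $s^+(\Q)$ be the number of positive eigenvalues of $\Q$. The datum $(\mathbf{B},\mathbf{c},\Q,\mathbf{G})$ is \emph{non-degenerate} if
\begin{equation}\label{e:ND1}
\langle x,\Q x\rangle > 0 \quad \text{for all } x \in \ker \mathbf{B}_+ \setminus \{0\}, \qquad n \ge s^+(\Q) + \sum_{j=1}^{m_+} n_j,
\end{equation}
and
\begin{equation}\label{e:ND2}
G_+ := \Q + \sum_{j=1}^{m_+} c_j B_j^* G_j B_j > 0.
\end{equation}
Suppressing the datum from the notation, we set
\[
\BL(\f) := \Lambda(\f) \prod_{j=1}^m \bigg(\int f_j\bigg)^{-c_j}, \qquad \Ig := \inf_{0 < A_j \le G_j} \BL(g_{A_1},\ldots,g_{A_m}).
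\]
The following is \cite[Theorem 2.1]{BN}.

\begin{theorem}[Bez--Nakamura]\label{t:BN}
If $(\mathbf{B},\mathbf{c},\Q,\mathbf{G})$ is non-degenerate, then
\[
\inf_{f_j \in \mathcal{T}(G_j)} \BL(\f) = \Ig.
\]
\end{theorem}

As shown in \cite{BN}, this implies the theorems of Lieb and Barthe--Wolff, as well as gaussian saturation for the forward-reverse inequality of Liu--Courtade--Cuff--Verd\'u \cite{LCCV}.

The only earlier proof of Theorem \ref{t:BN} that we know of is the original one, which develops the heat-flow method of Bennett--Carbery--Christ--Tao \cite{BCCT}. It derives matrix optimality conditions for an extremizer of the gaussian problem. These are combined with a decomposition of $\Q$, an inequality for indefinite quadratic forms and a Li--Yau estimate to construct a subsolution of a heat equation. Approximation and decay estimates justify the resulting monotonicity. Finally, general data are approximated by ``amplifying'' data, for which gaussian extremizers exist. For the regularized forward and reverse inequalities there are also proofs based on Caffarelli's contraction theorem; see Valdimarsson \cite{V} and Ammari \cite{Am}.

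\subsection{Doubling arguments}
Another route to gaussians is to take two copies of an extremizer and rotate the variables by $\pi/4$, as in \cite{Lieb}. A convenient form of this idea is Ball's inequality. It shows that extremizers of the forward inequality are closed under convolution and under suitable pointwise products. Repeated convolution and the central limit theorem then give a gaussian extremizer; see Barthe \cite{Barthe} and \cite[Section 6]{BCCT}.

Nakamura and Tsuji \cite{NT1,NT2} brought this scheme to the inverse inequality, first obtaining minimizers in a class of uniformly log-concave and semi-log-convex functions. Their work is the closest to ours in method. It was developed further by Milman \cite{Milman} and Milman--Nakamura--Tsuji \cite{MNT}, and Courtade--Wang \cite{CW} gave a related entropic argument. The inverse and forward-reverse inequalities in \cite{Milman,MNT,NT1,NT2} allow degenerate data, but assume log-concavity together with an evenness or centring condition. They do not contain Theorem \ref{t:BN}, whose inputs need have none of these properties.

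\section{Main result}

For a positive definite transformation $G$ of $\R^d$, let $\mathcal{S}(G)$ be the class of functions $f : \R^d \to (0,\infty)$ such that $e^{\pi\langle y,Gy\rangle} f(y)$ is log-convex. Such functions are called \emph{semi-log-convex}, and they are automatically continuous.

\begin{theorem}\label{t:main}
If $(\mathbf{B},\mathbf{c},\Q,\mathbf{G})$ is non-degenerate, then $\BL(\f) \ge \Ig$ for all integrable $f_j \in \mathcal{S}(G_j)$.
\end{theorem}

This contains Theorem \ref{t:BN}. Indeed,
\[
e^{\pi\langle y,Gy\rangle} (g_G * \mu)(y) = \int e^{2\pi\langle y,Gz\rangle} g_G(z)\,d\mu(z)
\]
is log-convex by H\"older's inequality, so $\mathcal{T}(G) \subseteq \mathcal{S}(G) \cap L^1$. In the other direction, if $0 < A \le G$ then $g_A = g_G * \mu \in \mathcal{T}(G)$, where $\mu$ is the centred, possibly degenerate, gaussian measure with covariance $\frac{1}{2\pi}(A^{-1} - G^{-1})$.

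We prove Theorem \ref{t:main} by a doubling argument, which two observations make short. The first is that non-degeneracy yields the a priori bound
\[
\Lambda(\f) \ge (\det G_+)^{-1/2} \prod_{j=1}^m \|f_j\|_\infty^{c_j}
\]
for bounded $f_j \in \mathcal{S}(G_j)$. Once a gaussian weight is inserted on the right-hand side of \eqref{e:IBL}, this bound gives minimizers without any log-concavity or centring. (Perturbing by a gaussian factor to gain compactness is a familiar device; see \cite{Lieb,BCCT,CW}.)

The second observation is that one can iterate the \emph{product} in Ball's inequality instead of the convolution. This zooms in on a minimizer at a single point, so Taylor's theorem replaces the central limit theorem and nothing need be known about moments or barycentres. We have not seen this step used in the literature on these inequalities. As a result, none of the steps of the heat-flow proof is needed, beyond the inclusion $\mathcal{T}(G) \subseteq \mathcal{S}(G)$ just verified. In particular, we never analyse the gaussian minimization problem.

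\begin{organization}
Section \ref{s:prelim} contains two elementary lemmas. In Section \ref{s:closure} we introduce the weighted problem and establish the existence and closure properties of its minimizers. Theorem \ref{t:main} is deduced in Section \ref{s:proof}. The datum is assumed to be non-degenerate throughout.
\end{organization}

\section{Preliminaries}\label{s:prelim}

Condition \eqref{e:ND1} enters only through the following fact, which takes the place of the decomposition of $\Q$ in \cite[Lemma 3.1]{BW}.

\begin{lemma}\label{l:lift}
Given $y_j \in \R^{n_j}$ for $j \le m_+$, there exists $x \in \R^n$ such that $B_jx = y_j$ for all $j \le m_+$ and $\langle x,\Q x\rangle \le 0$.
\end{lemma}

\begin{proof}
Let $V$ be the span of the eigenvectors of $\Q$ with non-positive eigenvalues. By \eqref{e:ND1}, $\mathbf{B}_+$ is injective on $V$ and $\dim V \ge \sum_{j \le m_+} n_j$. Hence $\mathbf{B}_+$ maps $V$ onto $\bigoplus_{j \le m_+} \R^{n_j}$.
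\end{proof}

\begin{lemma}\label{l:S}
Let $G$ be a positive definite transformation of $\R^d$.
\begin{enumerate}
\item If $f \in \mathcal{S}(G)$, then $\int f \ge (\det G)^{-1/2} \|f\|_\infty$.
\item Every uniformly bounded sequence in $\mathcal{S}(G)$ has a subsequence which converges pointwise, either to a member of $\mathcal{S}(G)$ or to the zero function.
\item If $f \in \mathcal{S}(G)$ is integrable, then $f * f \in C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $f \in \mathcal{S}(G)$ satisfies
\begin{equation}\label{e:mid}
f(z+y) f(z-y) \ge e^{-2\pi\langle y,Gy\rangle} f(z)^2 \qquad (y,z \in \R^d).
\end{equation}

(1) By \eqref{e:mid} we have $\frac12 (f(z+y) + f(z-y)) \ge e^{-\pi\langle y,Gy\rangle} f(z)$. Integrate in $y$ and take the supremum in $z$.

(2) If $(f_k)$ is such a sequence, the functions $e^{\pi\langle y,Gy\rangle} f_k(y)$ are convex and locally uniformly bounded, hence locally equi-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to some $h \ge 0$. In the limit, $h((1-t)y + tz) \le h(y)^{1-t} h(z)^t$ for $0 < t < 1$. So $h$ is either identically zero, or strictly positive and log-convex.

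(3) By (1), $f \in L^2$. Plancherel's theorem and \eqref{e:mid} give
\[
4\int \sin^2(2\pi\langle y,\xi\rangle) |\widehat{f}(\xi)|^2\,d\xi = \int |f(z+y) - f(z-y)|^2\,dz \le 2\big(1 - e^{-2\pi\langle y,Gy\rangle}\big) \|f\|_2^2.
\]
Divide by $|y|^2$ and let $y \to 0$ along each coordinate axis. Fatou's lemma shows that $(1 + |\xi|^2)|\widehat{f}(\xi)|^2$ is integrable. Since $f * f$ is continuous with Fourier transform $(\widehat{f}\,)^2$, it is $C^2$.
\end{proof}

\section{Closure properties of minimizers}\label{s:closure}

Fix $\varepsilon > 0$. Put $w_j(y) := e^{-\pi\varepsilon|y|^2}$ for $j \le m_+$, and $w_j := 1$ for $j > m_+$. Call $\f = (f_j)_{j=1}^m$ \emph{admissible} if each $f_j$ is a bounded member of $\mathcal{S}(G_j)$ with $\int f_jw_j < \infty$. For such $\f$, define
\begin{equation}\label{e:BLe}
\BL_\varepsilon(\f) := \Lambda(\f) \prod_{j=1}^m \bigg(\int f_jw_j\bigg)^{-c_j} \in (0,\infty].
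\end{equation}
This quantity is unchanged when the $f_j$ are multiplied by positive constants. Let $\Ie$ be its infimum over admissible inputs. By a \emph{minimizer} we mean an admissible $\f$ with $\BL_\varepsilon(\f) = \Ie$.

\begin{proposition}\label{p:compact}
We have $0 < \Ie < \infty$, and minimizers exist. If a sequence of minimizers converges pointwise to a tuple of functions with values in $(0,\infty)$, then the limit is a minimizer.
\end{proposition}

\begin{proof}
By \eqref{e:ND2}, $\Lambda(\f)$ is finite when $f_j = g_{G_j}$ for $j \le m_+$ and $f_j = g_{\delta G_j}$ for $j > m_+$, with $\delta \in (0,1)$ small enough. Hence $\Ie < \infty$.

Now let $\f$ be admissible and normalized so that $\|f_j\|_\infty = 1$ for all $j$. The function
\[
F(x) := e^{-\pi\langle x,\Q x\rangle} \prod_{j=1}^{m_+} f_j(B_jx)^{c_j}
\]
belongs to $\mathcal{S}(G_+)$, and $\|F\|_\infty \ge 1$ by Lemma \ref{l:lift}. Since $f_j^{c_j} \ge 1$ for $j > m_+$, Lemma \ref{l:S}(1) gives
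\[
\Lambda(\f) \ge \int F \ge (\det G_+)^{-1/2}.
\]
We also have $\int f_jw_j \le \varepsilon^{-n_j/2}$ for $j \le m_+$ and, by Lemma \ref{l:S}(1) again, $\int f_jw_j \ge (\det G_j)^{-1/2}$ for $j > m_+$. Thus each of the $m+1$ factors in \eqref{e:BLe} is bounded below by a positive constant independent of $\f$. In particular, $\Ie > 0$.

Let $(\f^{(k)})$ be a normalized minimizing sequence, with $\BL_\varepsilon(\f^{(k)})$ bounded. By the previous paragraph, each factor in \eqref{e:BLe} is then bounded above as well. Passing to a subsequence, we may assume that each factor converges and, by Lemma \ref{l:S}(2), that $f_j^{(k)} \to f_j \in \mathcal{S}(G_j) \cup \{0\}$ pointwise for each $j$.

For $j \le m_+$, dominated convergence gives $\int f_jw_j = \lim_k \int f_j^{(k)}w_j > 0$, so $f_j > 0$ everywhere. If $f_j = 0$ for some $j > m_+$, the integrand of $\Lambda(\f^{(k)})$ would therefore tend to infinity everywhere. By Fatou's lemma this contradicts the boundedness of $\Lambda(\f^{(k)})$. So $f_j \in \mathcal{S}(G_j)$ for all $j$, and Fatou's lemma gives
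\[
\Lambda(\f) \le \lim_k \Lambda(\f^{(k)}), \qquad \int f_j \le \lim_k \int f_j^{(k)} < \infty \quad (j > m_+).
\]
Hence $\f$ is admissible and, as $-c_j > 0$ for $j > m_+$, we have $\BL_\varepsilon(\f) \le \Ie$. Thus $\f$ is a minimizer.

Finally, suppose that minimizers $\mathbf{h}^{(k)}$ converge pointwise to $\mathbf{h}$, with $0 < h_j < \infty$. The argument above, applied to $f_j^{(k)} := h_j^{(k)}/\|h_j^{(k)}\|_\infty$, produces a minimizer $\f$ with $f_j/f_j(0) = h_j/h_j(0)$ for all $j$. So $\mathbf{h}$ is a minimizer.
\end{proof}

The next proof is Ball's argument (compare \cite[Section 6]{BCCT} and \cite{NT1}). It accommodates both the kernel and the weights because every quadratic form $q$ satisfies
\begin{equation}\label{e:par}
q\Big(\frac{z+y}{\sqrt2}\Big) + q\Big(\frac{z-y}{\sqrt2}\Big) = q(z) + q(y).
\end{equation}

\begin{proposition}\label{p:Ball}
Let $\f$ be a minimizer, and put
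\[
K_j(z,y) := f_j\Big(\frac{z+y}{\sqrt2}\Big) f_j\Big(\frac{z-y}{\sqrt2}\Big), \qquad \widetilde{f}_j(z) := \int K_j(z,y) w_j(y)\,dy.
\]
Then $(K_j(0,\cdot))_{j=1}^m$ and $\widetilde{\f} = (\widetilde{f}_j)_{j=1}^m$ are minimizers, and each $\widetilde{f}_j$ is $C^2$.
\end{proposition}

\begin{proof}
For $a \in \R^n$ let $\f^a := (K_j(B_ja,\cdot))_{j=1}^m$. We first check that $\f^a$ and $\widetilde{\f}$ are admissible. Clearly $K_j$ is bounded. So is $\widetilde{f}_j$, by $\|f_j\|_\infty^2 \int w_j$ if $j \le m_+$ and by $2^{n_j/2}\|f_j\|_\infty \int f_j$ if $j > m_+$. By \eqref{e:par}, the function
\[
e^{\pi\langle z,G_jz\rangle + \pi\langle y,G_jy\rangle} K_j(z,y)
\]
is log-convex in $(z,y)$. Hence $K_j(z,\cdot) \in \mathcal{S}(G_j)$ for each $z$, and $\widetilde{f}_j \in \mathcal{S}(G_j)$ by H\"older's inequality. Applying \eqref{e:par} to the weight gives
\begin{equation}\label{e:conv}
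\widetilde{f}_j(z) w_j(z) = 2^{n_j/2} \big((f_jw_j) * (f_jw_j)\big)(\sqrt2 z).
\end{equation}
So $\int \widetilde{f}_jw_j = (\int f_jw_j)^2 < \infty$, and admissibility follows. Moreover, $f_jw_j$ is an integrable member of $\mathcal{S}(G_j + \varepsilon\,\mathrm{id})$, so $\widetilde{f}_j \in C^2$ by \eqref{e:conv} and Lemma \ref{l:S}(3).

Now write $\Lambda(\f)^2$ as an integral over $\R^n \times \R^n$ in the variables $\frac{a+x}{\sqrt2}$ and $\frac{a-x}{\sqrt2}$. Using \eqref{e:par} for $\Q$, and then the definition of $\Ie$ twice, we obtain
\begin{align*}
\Lambda(\f)^2 = \int_{\R^n} e^{-\pi\langle a,\Q a\rangle} \Lambda(\f^a)\,da
&\ge \Ie \int_{\R^n} e^{-\pi\langle a,\Q a\rangle} \prod_{j=1}^m \widetilde{f}_j(B_ja)^{c_j}\,da \\
&\ge \Ie^2 \prod_{j=1}^m \bigg(\int f_jw_j\bigg)^{2c_j} = \Lambda(\f)^2.
\end{align*}
Since $\Lambda(\f)$ is finite, both inequalities are equalities. As $\Ie > 0$, the second says that $\widetilde{\f}$ is a minimizer. The first says that $\f^a$ is a minimizer for almost every $a$. As $a \to 0$ through such points, $\f^a \to \f^0$ pointwise, so $\f^0$ is a minimizer by Proposition \ref{p:compact}.
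\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix $\varepsilon > 0$. By Propositions \ref{p:compact} and \ref{p:Ball} there is a minimizer $\mathbf{h}$ with $C^2$ components, and we may assume $h_j(0) = 1$ for all $j$. Apply the operation $h_j(y) \mapsto h_j(y/\sqrt2)h_j(-y/\sqrt2)$ of Proposition \ref{p:Ball} a total of $k \ge 1$ times. With $N = 2^k$, the result is the minimizer with components
\[
\Big( h_j\big(y/\sqrt{N}\big)\, h_j\big({-y}/\sqrt{N}\big) \Big)^{N/2}.
\]
Expand $\log h_j$ to second order at the origin. The linear terms cancel, so as $k \to \infty$ these functions converge pointwise to
\[
\gamma_j(y) := e^{-\pi\langle y,A_jy\rangle}, \qquad A_j := -\frac{1}{2\pi} D^2(\log h_j)(0).
\]
By Proposition \ref{p:compact}, $\boldsymbol{\gamma} = (\gamma_j)_{j=1}^m$ is a minimizer.

We claim that $0 < A_j \le G_j$ for all $j$. Admissibility of $\boldsymbol{\gamma}$ gives $A_j \le G_j$ for all $j$, and $A_j > 0$ for $j > m_+$. Also $M := \Q + \sum_{j=1}^m c_jB_j^*A_jB_j$ is positive definite, because $\Lambda(\boldsymbol{\gamma}) < \infty$. Given $i \le m_+$ and $y \in \R^{n_i} \setminus \{0\}$, Lemma \ref{l:lift} provides $x$ with $B_ix = y$, with $B_jx = 0$ for all other $j \le m_+$, and with $\langle x,\Q x\rangle \le 0$. Then
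\[
0 < \langle x,Mx\rangle \le c_i \langle y,A_iy\rangle,
\]
which proves the claim.

Since $w_j \le 1$ for $j \le m_+$ and $w_j = 1$ otherwise, we conclude that
\[
\Ie = \BL_\varepsilon(\boldsymbol{\gamma}) \ge \BL(\boldsymbol{\gamma}) = \BL(g_{A_1},\ldots,g_{A_m}) \ge \Ig.
\]
Finally, let $f_j \in \mathcal{S}(G_j)$ be integrable. By Lemma \ref{l:S}(1) each $f_j$ is bounded, so $\f$ is admissible and $\BL_\varepsilon(\f) \ge \Ig$ for every $\varepsilon > 0$. As $\varepsilon \downarrow 0$ we have $\int f_jw_j \to \int f_j$, while $\Lambda(\f)$ does not depend on $\varepsilon$. Therefore $\BL(\f) \ge \Ig$. \qed

\begin{remarks}
(1) The weights serve only to prevent the inputs with positive exponents from losing mass at infinity. Without them minimizers need not exist. For example, if $n = m = 1$, $B_1 = \mathrm{id}$, $c_1 = 2$ and $\Q = 0$, then the infimum of $\BL$ is zero.

(2) The convolution $\widetilde{\f}$ is used just once, to obtain a $C^2$ minimizer. If it were iterated, as in \cite{BCCT,NT1}, the central limit theorem would require finite second moments and vanishing barycentres. Proposition \ref{p:compact} does not provide these, and the product operation does not need them.
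\end{remarks}

\end{document}
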